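\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\fr}{fr}
\numberwithin{equation}{section}

\begin{document}

\title[The Characterization Problem after stabilization]{Systems of sets of lengths: \\ the Characterization Problem after stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The system $\mathcal L(G)$ of sets of lengths of a transfer Krull monoid over a finite abelian group $G$ is conjectured to determine $G$, provided that $\mathsf D(G)\ge 4$. We prove the conjecture for $G=F\oplus C_m^s$, where $F$ is an arbitrary finite abelian group, $m\ge2$ is arbitrary, and $s$ is sufficiently large. No relation between $F$ and $m$ is assumed, and the Davenport constant of $G$ need not be known. If $m$ is a prime power, we also determine the inclusions between these systems: for large $s$, we have $\mathcal L(F'\oplus C_m^s)\subset\mathcal L(F\oplus C_m^s)$ if and only if $F'$ embeds in $F$.
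\end{abstract}

\maketitle

\section{Introduction} \label{1}

Let $H$ be a cancellative monoid in which each nonunit is a product of irreducible elements. The numbers of factors in the factorizations of an element $a$ form its set of lengths $\mathsf L(a)$, and the family of all these sets is the system $\mathcal L(H)$. Suppose that $H$ is the monoid of nonzero elements of a ring of algebraic integers with class group $G$ or, more generally, a transfer Krull monoid over a finite abelian group $G$. Then $\mathcal L(H)$ depends only on $G$ and is denoted by $\mathcal L(G)$.

The Characterization Problem asks whether $G$ can be recovered from $\mathcal L(G)$. The expected answer is yes, except for four groups of order at most four (Conjecture \ref{3.1}; see \cite{Ge16,GSZ}). Geroldinger and Schmid \cite{GS19} proved this for groups of rank at most two. After the partial results in \cite{GZ17,Zh18a,Zh18b}, Zhong \cite{Zh26} recently settled the homocyclic groups $C_m^s$. Inclusions between systems are studied in \cite[Section 3]{GSZ} and in \cite{GS23}. They need not come from subgroups, as $\mathcal L(C_4)\subset\mathcal L(C_2^3)$ shows.

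We prove that every finite abelian group $F$ satisfies the conjecture once sufficiently many copies of any nontrivial finite cyclic group $C_m$ have been added to it (Theorem \ref{3.2}). The competing group is arbitrary. The result covers, for instance, the groups $C_2^s\oplus C_{2n}$ with $n\ge3$ odd and $s$ large, whose Davenport constant exceeds the classical lower bound (\cite{GSn92}). If $m$ is a prime power, then after this stabilization every inclusion between systems comes from an embedding of groups (Theorem \ref{3.3} and Corollary \ref{3.4}). The conjecture itself remains open, and our threshold for $s$ is very large.

The difficulty is to detect the part of $F$ which is not annihilated by $m$. No fixed set of lengths can do so, because any finite nonempty subset of $\N_{\ge2}$ belongs to $\mathcal L(C_m^s)$ for large $s$ (\cite[Theorem 3.7]{GSZ}). We use long sets of lengths whose difference $d$ is close to $s$ and whose elasticity is as large as possible. Section \ref{3} contains the statements of the main results and general lemmas on long sets. In Section \ref{4}, we show that any realization of such sets involves an independent set generating a subgroup of bounded index. In Section \ref{5}, we encode the zero-sum partitions of a given sequence in the period of a set of lengths modulo $d$. An averaging argument and a counting argument show that this period can be realized only if the group generated by the sequence is actually present. Section \ref{6} completes the proofs.

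\section{Background on sets of lengths} \label{2}

Our notation follows \cite{GHK}. For $a,b\in\Z$, let $[a,b]=\{x\in\Z\mid a\le x\le b\}$, and let $\fr(x)$ be the fractional part of a real number $x$. We write $q\,\|\,n$ if $q>1$ is a prime power dividing $n$ and coprime to $n/q$, and we put
\[
\kappa(n)=\sum_{q\,\|\,n}\Bigl(1-\frac1q\Bigr).
\]
The denominator of $\kappa(n)$ is $n$, and $\kappa(n)<\kappa(n')$ if $n$ is a proper divisor of $n'$.

Let $G$ be a finite abelian group with rank $\mathsf r(G)$. For a prime power $q$, let $\mathsf r_q(G)$ be the largest $k$ such that $C_q^k$ embeds in $G$. A finite abelian group $G'$ embeds in $G$ if and only if $\mathsf r_q(G')\le\mathsf r_q(G)$ for all $q$, and every subquotient of $G$ embeds in $G$. For $d\in\N$, let $\mathsf n(G,d)$ be the largest $n$ such that $C_n^{d+1}$ embeds in $G$. Thus $q$ divides $\mathsf n(G,d)$ if and only if $\mathsf r_q(G)>d$.

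\medskip\noindent
{\bf Monoids of zero-sum sequences.}
Let $X\subset G$ be nonempty. A sequence $S=g_1\cdot\ldots\cdot g_\ell=\prod_{g\in X}g^{\mathsf v_g(S)}$ over $X$ is an element of the free abelian monoid on $X$, which we identify with $\N_0^X$. It has length $|S|=\ell$, sum $\sigma(S)=\sum g_i$, and cross number $\mathsf k(S)=\sum1/\ord(g_i)$. The sequences with sum zero form the monoid $\mathcal B(X)$, and its irreducible elements are called atoms. The quotient group of $\mathcal B(X)$ is the lattice of relations $\Lambda(X)=\ker(\Z^X\to G)$. A sequence which is not divisible by any atom is zero-sum free. The Davenport constant $\mathsf D(G)$ is the maximal length of an atom over $G$, and zero-sum free sequences have length less than $\mathsf D(G)$.

\medskip\noindent
{\bf Sets of lengths.}
For $A\in\mathcal B(X)$, let $\mathsf L(A)$ be the set of all $\ell$ such that $A$ is a product of $\ell$ atoms, and let $\mathcal L(G)=\{\mathsf L(A)\mid A\in\mathcal B(G)\}$. These definitions apply to infinite groups as well. For a finite nonempty $L\subset\N$, put $\rho(L)=\max L/\min L$. The elasticity $\rho(X)$ is the supremum of $\rho(\mathsf L(A))$ over all nonempty $A\in\mathcal B(X)$.

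We call $X$ a {\it $d$-set} if, for each $A\in\mathcal B(X)$, all elements of $\mathsf L(A)$ are congruent modulo $d$. Following Zhong \cite{Zh18b}, we consider
\[
\rho(G,d)=\max\{\rho(X)\mid X\subset G\text{ is a $d$-set}\}.
\]
The set $X$ is an {\it LCN-set} if all its atoms have cross number at least $1$. If $n=\exp(G)$ and $V$ is an atom, then $V^n$ is a product of $n\mathsf k(V)$ atoms of the form $g^{\ord(g)}$. Hence the elasticity of an LCN-set is the largest cross number of one of its atoms.

The next proposition lists the results that we use without proof.

\begin{proposition} \label{2.1}
Let $G$ be a finite abelian group with $|G|\ge3$.
\begin{enumerate}
\item If $G'$ is an abelian group with $\mathcal L(G')\subset\mathcal L(G)$, then $G'$ is finite and $\mathsf D(G')\le\mathsf D(G)$. Proper subgroups of $G$ have smaller Davenport constant than $G$.
\item $\mathsf D(G)\le\exp(G)(1+\log|G|)$. If $G=\bigoplus C_{n_i}$ is a $p$-group, then $\mathsf D(G)=1+\sum(n_i-1)$.
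\item If $\rho(G,d)>1$, then $d\le\max\{\exp(G)-2,\mathsf r(G)-1\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For 1., see \cite[Proposition 5.1.11 and Sections 6.3 and 7.4]{GHK}. For 2., see \cite[Section 5.5]{GHK}. Assertion 3. follows from \cite[Theorem 1.1]{GZ16}.
\end{proof}

\begin{lemma} \label{2.2}
Let $X$ be a finite set, $\Lambda\subset\Z^X$ a subgroup of finite index, and $M\in\N$. Suppose that $M(\Z^X/\Lambda)$ is a $p$-group of rank at most $r$. Then $M\Z^X\subset\Z^{X_0}+\Lambda$ for some $X_0\subset X$ with $|X_0|\le r$. Moreover, every element of $M\Lambda$ is a sum of elements of $\Lambda$ having at most $r+1$ nonzero coordinates.
\end{lemma}

\begin{proof}
Every generating set of a $p$-group of rank at most $r$ contains a generating set with at most $r$ elements. This gives $X_0$. For each $g\in X\setminus X_0$, there is then an element of $\Lambda$ with support in $X_0\cup\{g\}$ and with $g$-coordinate $M$. Subtracting multiples of these from an element of $M\Lambda$ leaves an element of $\Lambda\cap\Z^{X_0}$.
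\end{proof}

\section{Sets of lengths of transfer Krull monoids} \label{3}

A transfer Krull monoid over $G$ is a monoid $H$ with a weak transfer homomorphism to $\mathcal B(G)$ (\cite[Definition 3.1]{GSZ}). Examples are the commutative Krull monoids with class group $G$ and with prime divisors in all classes. Since $\mathcal L(H)=\mathcal L(G)$, it is enough to study the systems $\mathcal L(G)$. The following is \cite[Conjecture 3.4]{GSZ}.

\begin{conjecture} \label{3.1}
A finite abelian group $G$ with $\mathsf D(G)\ge4$ is determined by $\mathcal L(G)$, up to isomorphism, among all abelian groups.
\end{conjecture}

Our main results are as follows.

\begin{theorem} \label{3.2}
For all integers $m\ge2$ and $c\ge1$, there is an $s_0\in\N$ with the following property. Let $G$ be an abelian group having a subgroup $C_m^s$ of index at most $c$, where $s\ge s_0$. Then every abelian group $G'$ with $\mathcal L(G')=\mathcal L(G)$ is isomorphic to $G$.
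\end{theorem}

\begin{theorem} \label{3.3}
For all integers $m\ge2$ and $c\ge1$, there is an $s_0\in\N$ with the following property. Let $G$ be an abelian group having a subgroup $C_m^s$ of index at most $c$, where $s\ge s_0$. Let $G'$ be an abelian group having a subgroup $C_m^s$, and suppose that $\mathcal L(G')\subset\mathcal L(G)$.
\begin{enumerate}
\item $\mathsf r_q(G')\le\mathsf r_q(G)$ for all prime powers $q\nmid m$. Equivalently, $mG'$ embeds in $mG$.
\item If $m$ is a prime power, then $G'$ embeds in $G$.
\end{enumerate}
\end{theorem}

As $\mathsf r_q$ is additive on direct sums, we obtain the statements announced in the introduction.

\begin{corollary} \label{3.4}
Let $F$ be a finite abelian group and $m\ge2$. Then the following hold for all sufficiently large $s$.
\begin{enumerate}
\item Conjecture \ref{3.1} is true for $F\oplus C_m^s$.
\item If $m$ is a prime power and $F'$ is an abelian group, then $\mathcal L(F'\oplus C_m^s)\subset\mathcal L(F\oplus C_m^s)$ if and only if $F'$ embeds in $F$.
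\end{enumerate}
\end{corollary}

The remaining lemmas of this section hold for every finite abelian group $G$ and every $d\in\N$. They are close to the arguments on minimal distances and cross numbers in \cite{GZ16,Zh18a,Zh18b}, and we prove them in the form that we need. A nonempty set $P\subset\Z/d\Z$ is aperiodic if $x+P=P$ implies $x=0$.

\begin{lemma} \label{3.5}~
\begin{enumerate}
\item Let $B_1,B_2,\ldots\in\mathcal B(G)$ with $|B_\nu|\to\infty$. Suppose that, modulo $d$, all sets $\mathsf L(B_\nu)$ are translates of one aperiodic set $P$. Then there are a member $B$ of this family and a $d$-set $X\subset G$ such that $\rho(X)\ge\liminf\rho(\mathsf L(B_\nu))$ and
\begin{equation} \label{stable}
\mathsf L(BA)\subset\mathsf L(B)+\ell+d\Z\quad\text{for all $A\in\mathcal B(X)$ and $\ell\in\mathsf L(A)$.}
\end{equation}
\item If $G'$ is a finite abelian group with $\mathcal L(G')\subset\mathcal L(G)$, then $\rho(G',d)\le\rho(G,d)$.
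\end{enumerate}
\end{lemma}

\begin{proof}
1. After passing to a subfamily, each multiplicity $\mathsf v_g(B_\nu)$ is either constant or increases to infinity. Let $X$ consist of the elements of the second kind, and put $B=B_1$. Then $B_\nu=BA_\nu$ with $A_\nu\in\mathcal B(X)$. If $A\in\mathcal B(X)$, then $BA$ divides some $B_\nu$, and so $\mathsf L(BA)$ meets at most $|P|$ residue classes. It contains $\mathsf L(B)+\ell$ for each $\ell\in\mathsf L(A)$. This proves \eqref{stable} and, as $P$ is aperiodic, that $X$ is a $d$-set.

In any factorization of $B_\nu$, some $|B|$ or fewer atoms have a product divisible by $B$. Thus every element of $\mathsf L(B_\nu)$ is within $|B|\mathsf D(G)$ of an element of $\mathsf L(A_\nu)$. Since $\min\mathsf L(B_\nu)\to\infty$, the bound for $\rho(X)$ follows.

\smallskip
2. Given a nonempty zero-sum sequence $A$ over a $d$-set in $G'$, apply 1. with $P=\{0\}$ to sequences $B_\nu\in\mathcal B(G)$ satisfying $\mathsf L(B_\nu)=\mathsf L(A^\nu)$.
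\end{proof}

\begin{lemma} \label{3.6}
Let $X\subset G$ be a $d$-set and $n=\exp(G)$.
\begin{enumerate}
\item If $n\le2d$ and $X$ is not an LCN-set, then $0\le n-d-1<\mathsf D(G)/d$. In particular, $X$ is an LCN-set if $d\ge n$.
\item Suppose that $X$ is an LCN-set. For $A\in\mathcal B(X)$, put
\[
\delta(A)=\mathsf k(A)-\max\mathsf L(A)\ge0 .
\]
Then $A\mapsto\delta(A)/d+\Z$ extends to a homomorphism $\phi\colon\Lambda(X)\to\Q/\Z$, and the order of its image divides $\mathsf n(G,d)$. In particular, the denominator of $(\rho(X)-1)/d$ divides $\mathsf n(G,d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $W$ be any atom over $X$ with $\mathsf k(W)<1$. Since $n$ and $n\mathsf k(W)$ lie in $\mathsf L(W^n)$, we have $n\mathsf k(W)=n-d$. Hence no atom over $X$ has smaller cross number than $W$. It follows that $\mathsf L(W^{d+1})\subset[2,d+1]$, and so $\mathsf L(W^{d+1})=\{d+1\}$. Thus all atoms dividing $W^{d+1}$ have cross number $\mathsf k(W)$, and none of them has the form $g^{\ord(g)}$. For every term $g$ of $W$, this gives $\ord(g)>(d+1)\mathsf v_g(W)$, whence $\ord(g)=n$ and $\mathsf v_g(W)=1$. So $W$ consists of $n-d$ distinct terms. The same applies to every atom dividing $W^{d+1}$, which therefore equals $W$. Consequently, $(g^{-1}W)^{d+1}$ is zero-sum free, and its length is $(n-d-1)(d+1)$.

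\smallskip
2. The map is additive because $X$ is a $d$-set. Let $X_0\subset X$ with $2\le|X_0|\le d+1$. The set of lengths of $\prod_{g\in X_0}g^{\ord(g)}$ lies in $[2,|X_0|]$ and hence equals $\{|X_0|\}$. Every atom over $X_0$ divides this product and thus has cross number $1$. This is also true if $|X_0|=1$. So $\phi$ vanishes on all relations with at most $d+1$ nonzero coordinates.

Let $q$ be a power of a prime $p$ with $\mathsf r_q(G)\le d$. Put $M=n'q/p$, where $n'$ is the part of $n$ coprime to $p$. Then $M\langle X\rangle$ is a $p$-group of rank at most $d$, and Lemma \ref{2.2} yields $M\phi=0$. Thus the image of $\phi$, which is cyclic, has no element of order $q$.
\end{proof}

\begin{lemma} \label{3.7}
Let $n\ge2$. Let $E'$ be a basis of $C_n^{d+1}$ consisting of an element $e_1$ of order $n$ and of $d$ further elements of order $q$ for each $q\,\|\,n$. Put $e_0=\sum_{e\in E'}e$ and
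\[
\psi(S)=\mathsf k(S)+d\,\mathsf v_{e_0}(S)\sum_{q\,\|\,n}\frac1q\quad\text{for every sequence $S$.}
\]
Then $\psi(V)\in1+d\Z$ for all atoms $V$ over $E'\cup\{e_0\}$, and $U=e_0\prod_{e\in E'}e^{\ord(e)-1}$ is an atom with $\mathsf k(U)=1+d\kappa(n)$. In particular, $\rho(G,d)\ge1+d\kappa(\mathsf n(G,d))$.
\end{lemma}

\begin{proof}
The atoms over $E'$ are the sequences $e^{\ord(e)}$, and so $U$ is an atom. An atom with $j\in[1,n]$ terms $e_0$ contains each $e\in E'$ with multiplicity $\ord(e)\fr(-j/\ord(e))$. Its cross number is $1+d\sum_{q\|n}\fr(-j/q)$. This gives the values of $\psi$ and of $\mathsf k(U)$. As $\psi$ is additive, $E'\cup\{e_0\}$ is a $d$-set.
\end{proof}

\section{Sets of lengths with large difference and maximal elasticity} \label{4}

From now on, we fix $m\ge2$ and $c\ge1$. Let $G$ be a group having a subgroup $C_m^s$ of index at most $c$, where $s$ is sufficiently large in terms of $m$ and $c$. Constants implied by $O(\cdot)$ depend only on $m$ and $c$. We put $N=\exp(G)$. Since $|mG|\le c$, we have
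\begin{equation} \label{basic}
N\le mc,\qquad\mathsf r(G)\le s+c,\qquad\text{and}\qquad\mathsf r_q(G)<c\quad\text{if $q\nmid m$.}
\end{equation}

\begin{proposition} \label{4.1}
Let $d\in[s-c,s+c]$.
\begin{enumerate}
\item $\mathsf n(G,d)$ divides $m$, with equality if $d<s$, and $\rho(G,d)=1+d\kappa(\mathsf n(G,d))$.
\item Let $d<s$, and let $X\subset G$ be a $d$-set with $\rho(X)=1+d\kappa(m)$. Then there are an independent set $E=\bigcup_{q\|m}E_q\subset X$ and a sequence $Y$ over $X$ such that $E_q$ consists of $d+O(1)$ elements of order $q$,
\[
|Y|=O(1),\qquad\text{and}\qquad\sigma(Y)=\sum_{e\in E}e .
\]
In particular, $(G:\langle E\rangle)=O(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X\subset G$ be a $d$-set. It is an LCN-set by Lemma \ref{3.6}.1, and we use the maps $\delta$ and $\phi$ of Lemma \ref{3.6}.2. We call an atom {\it short} if it has cross number $1$. A short atom has at most $N$ terms, and $\delta(A)=0$ if and only if $A$ is a product of short atoms.

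Put $\Lambda_0=\ker\phi$ and $\widetilde G=\Z^X/\Lambda_0$. The natural map $\widetilde G\to G$ has a cyclic kernel, whose order divides $\mathsf n(G,d)$. The class $\widetilde g\in\widetilde G$ of an element $g\in X$ has the same order as $g$. We need two assertions.

\begin{enumerate}
\item[{\bf A1.}] $\Lambda_0$ is generated by the short atoms.
\item[{\bf A2.}] For $A\in\mathcal B(X)$, the number $\delta(A)$ depends only on the class of $A$ in $\widetilde G$.
\end{enumerate}

\noindent{\it Proof of\/ {\bf A1}.}
Call a sequence {\it sparse} if it has at most $\mathsf r(G)+2$ distinct terms and each term $g$ has multiplicity less than $\ord(g)$. The cross number of a sparse sequence is at most $(\mathsf r(G)+2)(1-1/N)<d$. So a sparse sequence in $\Lambda_0$ is a product of short atoms.

Let $p\mid N$ be a prime and $M_p$ the part of $N$ coprime to $p$. The $p$-component $\widetilde G_p=M_p\widetilde G$ has rank at most $\mathsf r(G)+1$. By Lemma \ref{2.2}, $M_p\Lambda_0$ is contained in the group generated by the sparse sequences in $\Lambda_0$ and the atoms $g^{\ord(g)}$. The assertion follows because the numbers $M_p$ have no common divisor.

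\smallskip\noindent{\it Proof of\/ {\bf A2}.}
If $W$ is a short atom, then
\[
\max\mathsf L(A)+1\le\max\mathsf L(AW)\le\max\mathsf L(A)+|W| .
\]
The first two numbers are congruent modulo $d$, and $|W|\le N\le d$. So they are equal, and $\delta(AW)=\delta(A)$. Now apply {\bf A1}.

\medskip
1. The statements on $\mathsf n(G,d)$ follow from \eqref{basic}, and the lower bound for $\rho(G,d)$ is in Lemma \ref{3.7}. Let $V$ be an atom over $X$. Its class in $\widetilde G$ is a sum of primary components, one for each $q\,\|\,\mathsf n(G,d)$. By Lemma \ref{2.2}, the component belonging to $q$ is the class of a sparse sequence $V_q\in\mathcal B(X)$. We have $\delta(V_q)<d$ and $q\phi(V_q)=0$, whence $\delta(V_q)\le d(1-1/q)$. Since $\delta$ is subadditive, {\bf A2} gives $\mathsf k(V)-1=\delta(V)\le d\kappa(\mathsf n(G,d))$.

\medskip
2. Let $V$ be an atom over $X$ with $\delta(V)=d\kappa(m)$. Let $q\,\|\,m$ be a power of the prime $p$. For $g\in X$, write $\ord(g)=k_go_g$, where $o_g$ is a power of $p$ and $p\nmid k_g$. The elements $k_g\widetilde g$ generate $\widetilde G_p$. So we can choose sets $X\supset X_1\supset X_2\supset\ldots$ such that the elements $p^{i-1}k_g\widetilde g$, for $g\in X_i$, form a basis of $p^{i-1}\widetilde G_p/p^i\widetilde G_p$. For $g\in X_i\setminus X_{i+1}$, put $n_g=p^i$, so that $n_g\le o_g$. Every element of $\widetilde G_p$ has a unique representation
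\begin{equation} \label{digits}
\sum_{g\in X_1}c_gk_g\widetilde g\quad\text{with}\quad c_g\in[0,n_g-1].
\end{equation}
We have $|X_1|\le d+O(1)$. Since $|m\widetilde G|\le mc$, only $O(1)$ elements $g$ have $n_g>q$.

Take the coefficients $c_g$ which represent the $p$-component of the class of $V$, and put $A_q=\prod_{g\in X_1}g^{k_gc_g}$. The factor $g^{k_gc_g}$ has cross number $c_g/o_g<1$. We call it {\it full} if $n_g=o_g=q$ and $c_g=q-1$. If it is not full and $n_g\le q$, then $c_g/o_g\le1-1/q-1/N$. By {\bf A2}, the sequence $A=\prod_{q\|m}A_q$ satisfies
\[
d\kappa(m)+\max\mathsf L(A)=\mathsf k(A)\le d\kappa(m)+O(1).
\]
Therefore $\max\mathsf L(A)=O(1)$, and each $A_q$ consists of $d+O(1)$ full factors and $O(1)$ other factors.

We claim that only $O(1)$ full factors have $k_g>1$. Remove from $A$ a maximal collection of disjoint short atoms, and discard the $O(1)$ factors affected by this. By {\bf A2}, what remains is zero-sum free over $\widetilde G$. Let $l\mid N$ be a prime and $q_l\ge1$ the $l$-part of $m$. The remaining full factors belonging to $l$ can be cut into $(q_l-1)d+O(1)$ subsequences with sums in $\widetilde G_l$. Each remaining full factor with $l\mid k_g$ supplies one more such subsequence, namely $g^{\ord(g)/l}$. By Proposition \ref{2.1}.2, $\mathsf D(\widetilde G_l)\le(q_l-1)d+O(1)$. This proves the claim.

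Let $E_q$ be the set of all $g$ with $k_g=1$ whose factor in $A_q$ is full. The uniqueness in \eqref{digits} shows that $E_q$ is independent in $\widetilde G$. The kernel of $\widetilde G\to G$ has at most one subgroup of order $p$. So, after deleting at most one element, $E_q$ is independent in $G$. Finally, define $Y$ by $A=Y\prod_{e\in E}e^{\ord(e)-1}$.
\end{proof}

\section{Sets of lengths with prescribed periods} \label{5}

By Proposition \ref{4.1}, the invariants $\rho(G,d)$ with $d$ close to $s$ depend only on the ranks $\mathsf r_q(G)$ with $q\mid m$. The next result deals with the other ranks. The idea of prescribing cross numbers by means of many independent elements goes back to Schmid's realization theorem \cite{Sc09}. Here the main task is the converse one: we must analyze an arbitrary realization of the resulting sets over $G$.

\begin{proposition} \label{5.1}
Let $G'$ be a finite abelian group having a subgroup $C_m^s$, and suppose that $\mathcal L(G')\subset\mathcal L(G)$. Let $q\nmid m$ be a prime power and $k\in[1,c]$. If $C_q^k$ embeds in $G'$, then it embeds in $G$.
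\end{proposition}

\begin{proof}
We use two parameters $t$ and $a$. First $t$ is chosen large in terms of $m$ and $c$, then $a$ is chosen large in terms of $m,c,t$, and finally $s$ is assumed to be large in terms of $m,c,t,a$. Constants implied by $O_t(\cdot)$ depend only on $m,c,t$. None of the bounds depends on $q$ or on $G'$.

\medskip\noindent
{\bf Step 0.} Notation.

Let $g_1,\ldots,g_k\in G'$ be independent elements of order $q$. The group they generate meets the given subgroup $C_m^s$ in a group of rank at most $k$, which lies in a direct summand $C_m^k$ of $C_m^s$. So, with $d=s-k-1$, there is a subgroup $K\cong C_m^{d+1}$ of $G'$ with $K\cap\langle g_1,\ldots,g_k\rangle=\{0\}$. We use the objects $E'$, $e_0$, $e_1$, $U$, $\psi$ of Lemma \ref{3.7} for $K$. We also fix a prime $p\mid m$, and we let $q_0\,\|\,m$ be the corresponding power of $p$.

Put $\varepsilon=2$ if $q$ is odd and $\varepsilon=3$ if $q$ is even. A {\it cell} of kind $\mu\in[1,k]$ consists of $\varepsilon$ copies of $g_\mu$ and one copy of $-\varepsilon g_\mu$. Let $(\gamma_i)_{i\in J}$ consist of equally many cells of each kind. Our parameter $t$ is $|J|$. Let
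\[
\mathcal I=\Bigl\{I\subset J\Bigm| I\ne\emptyset\text{ and }\sum_{i\in I}\gamma_i=0\Bigr\}.
\]
All $\gamma_i$ are nonzero, and two of them can have sum zero only if $q=2$. As $q\nmid m$,
\begin{equation} \label{three}
\text{if $p=2$, then $|I|\ge3$ for all $I\in\mathcal I$.}
\end{equation}

We work with rational vectors $v$ having a coordinate $v_I$ for each $I\in\mathcal I$ and one more coordinate $v_*$. To a partition $\mathcal P\subset\mathcal I$ of $J$ and numbers $y_I\in[0,p-1]$, for $I\in\mathcal P$, we associate the vector given by
\[
v_I=\begin{cases}
p-1&\text{if $I\in\mathcal P$ and $y_I=p-1$,}\\
-1&\text{if $I\in\mathcal P$ and $y_I<p-1$,}\\
0&\text{if $I\notin\mathcal P$,}
\end{cases}
\qquad\quad v_*=p\sum_{I\in\mathcal P}(2y_I-p+1).
\]
Let $\mathcal V$ be the set of all these vectors, and let $\mathcal V_0$ be the subset obtained when all $y_I$ lie in $\{0,p-1\}$.

Let $a_I$, for $I\in\mathcal I$, be distinct powers of $a$ with exponents in $[1,2^t-1]$. Put $a_*=a^{2^t}$ and
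\[
\omega(v)=p^{t-2}\Bigl(v_*a_*+\sum_{I\in\mathcal I}v_Ia_I\Bigr).
\]
We write $x\approx y$ if $x-y$ is within $O_t(1)$ of a multiple of $d$. Since $a$ and then $s$ are large,
\begin{equation} \label{unique}
\text{if $v$ has integer entries of size $O_t(1)$ and $\omega(v)\approx0$, then $v=0$.}
\end{equation}

\medskip\noindent
{\bf Step 1.} We construct sets of lengths over $G'$.

For $\xi\in\F_p^J$ and $I\subset J$, put $\xi(I)=\sum_{i\in I}\xi(i)$. Where necessary, we identify $\F_p$ with $[0,p-1]$. For each $\xi$, we attach the label $\xi$ to
\[
2a_*+\sum_{I\in\mathcal I,\ \xi(I)=1}a_I-\sum_{I\in\mathcal I,\ \xi(I)=0}a_I\ >0
\]
elements of order $q_0$ in $E'\setminus\{e_1\}$, using each element at most once. Let $\xi_e$ denote the label of $e$, with $\xi_e=0$ for unlabelled $e\in E'$. Put
\[
h_i=\gamma_i-\sum_{e\in E'}\xi_e(i)\frac{q_0}{p}\,e\quad(i\in J)\qquad\text{and}\qquad h_I=\prod_{i\in I}h_i .
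\]
For $I\in\mathcal I\cup\{\emptyset\}$ and $j\in[0,m-1]$, let $T(I,j)$ be the zero-sum sequence obtained from $h_Ie_0^j$ by adding each $e\in E'$ with multiplicity
\[
\ord(e)\fr\bigl(\xi_e(I)/p-j/\ord(e)\bigr).
\]
Put $T=T(J,0)$. Every factorization of $TU^\nu$ consists of atoms over $E'\cup\{e_0\}$ and of atoms $T(I,j_I)$, where $I$ runs through a partition $\mathcal P\subset\mathcal I$ of $J$.

Let $I\in\mathcal I$ and $y=\lfloor p\fr(-j/q_0)\rfloor$. Put $\iota=1$ if $j=0$, and $\iota=0$ otherwise. The computation in Lemma \ref{3.7} gives
\[
1-\psi(T(I,j))+\mathsf k(h_I)\equiv\iota-\sum_{e\in E'}\Bigl(\fr\Bigl(\frac{\xi_e(I)+y}{p}\Bigr)-\frac yp\Bigr)\pmod d .
\]
If $I'\in\mathcal I\setminus\{I\}$, then the linear forms $\xi(I)$ and $\xi(I')$ are independent, and so the contributions of $a_{I'}$ to the sum cancel. The contribution of $a_*$ is $p^{t-1}(p-1-2y)a_*$. That of $a_I$ is $p^{t-2}a_I$ if $y<p-1$, and $p^{t-2}(1-p)a_I$ if $y=p-1$. Summing over the atoms of a factorization, we find a constant $\ell_1$ such that
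\begin{equation} \label{period}
\mathsf L(TU^\nu)\subset\ell_1+\nu+\omega(\mathcal V)+[0,t]+d\Z\quad\text{for all $\nu\in\N$.}
\end{equation}

For $I\in\mathcal I$ and $j\in\{0,1\}$, the sequence $T(I,j)$ is an atom. Otherwise it would equal $T(I_1,j)T(I_2,0)$, where $I_2\ne\emptyset$, and where $I_1\ne\emptyset$ or $j=1$. Note that $j=0$ gives $y=0$ and $j=1$ gives $y=p-1$. So some labelled $e$ satisfies $\xi_e(I_1)+y=\xi_e(I_2)=p-1$. This $e$ occurs at least $q_0/2$ times in each factor, which is impossible. If $\nu\ge mt$, then $\prod_{I\in\mathcal P}T(I,j_I)$ divides $TU^\nu$. Thus every vector of $\mathcal V_0$ actually occurs in \eqref{period}.

The sets $\mathsf L(TU^\nu)-\nu$ increase with $\nu$, and so their images modulo $d$ are eventually equal. This image is aperiodic, since by \eqref{period} it lies in the image of an interval of length less than $d/2$. Moreover, $\liminf\rho(\mathsf L(TU^\nu))\ge\mathsf k(U)=1+d\kappa(m)$.

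\medskip\noindent
{\bf Step 2.} We analyze realizations of these sets over $G$.

For large $\nu$, choose $B_\nu\in\mathcal B(G)$ with $\mathsf L(B_\nu)=\mathsf L(TU^\nu)$. Lemma \ref{3.5}.1 provides $B$ and $X$. Proposition \ref{4.1}, with $c+1$ in place of $c$, shows that $\rho(X)=1+d\kappa(m)$ and provides $E$ and $Y$. By Step 1 and \eqref{unique}, there is a constant $\ell_0$ such that each $\ell\in\mathsf L(B)+d\Z$ lies in $\ell_0+\omega(v)+[0,t]+d\Z$ for exactly one $v\in\mathcal V$. We call $v$ the {\it vector of $\ell$}. Every member of $\mathcal V_0$ is the vector of some $\ell\in\mathsf L(B)$.

Let $S$ be a sequence over $G$ with $\sigma(S)\in\langle E\rangle$. There are unique $x_e(S)\in[0,1)$ such that
\[
W(S)=S\prod_{e\in E}e^{\ord(e)x_e(S)}
\]
is a zero-sum sequence. Put $w(S)=\sum_{e\in E}x_e(S)$ and $u(S)=\min\mathsf L(W(S))-w(S)$. The added terms form a zero-sum free sequence, and hence $\min\mathsf L(W(S))\le|S|$.

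We regard the terms of $B$ as distinguishable. A {\it block} is a nonempty set of at most $t^2$ terms of $B$ with sum in $\langle E\rangle$. From now on, a {\it partition} $\pi$ is a partition of the terms of $B$ into blocks, and a {\it coset} is a coset of $\langle E\rangle$ in $G$. Any $N$ terms in one coset form a block. Put $D=(G:\langle E\rangle)=O(1)$. Every set of terms with sum in $\langle E\rangle$ splits into blocks of size at most $D$. So every family of disjoint blocks extends to a partition.

For a block $Z$ and $j\in[0,m-1]$, put
\[
u(Z,j)=u(ZY^j)+u(Y^{m-j})-u(Y^m)
\]
and
\[
b_j(Z)=\bigl|\{e\in E\mid x_e(Z)<\fr(j/\ord(e))\}\bigr| .
\]
Since $\sigma(Y)=\sum_{e\in E}e$, we have $w(ZY^j)+w(Y^{m-j})=w(Z)+b_j(Z)$ and $w(Y^m)=0$. Using also $|E_{q'}|=d+O(1)$ for all $q'\,\|\,m$, we obtain
\begin{equation} \label{mean}
\begin{aligned}
u(Z,j)&=-w(Z)-b_j(Z)+O_t(1),\\
\sum_{j=0}^{m-1}b_j(Z)&=m\sum_{e\in E}\Bigl(1-\frac1{\ord(e)}-x_e(Z)\Bigr)\approx-mw(Z).
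\end{aligned}
\end{equation}

Let $\pi$ be a partition and $\boldsymbol j=(j_Z)\in[0,m-1]^\pi$. The product of the sequences $W(ZY^{j_Z})W(Y^{m-j_Z})$, for $Z\in\pi$, equals $B(Y^m)^{|\pi|}$ times a product of $\sum_Z(w(Z)+b_{j_Z}(Z))$ atoms $e^{\ord(e)}$ with $e\in E$. By \eqref{stable}, the number $\sum_{Z\in\pi}u(Z,j_Z)$ lies in $\mathsf L(B)+d\Z$. Let $v(\pi,\boldsymbol j)\in\mathcal V$ be its vector. We prove three assertions.

\begin{enumerate}
\item[{\bf A1.}] There are a vector $v^0$ and, for each block $Z$, a vector-valued function $f_Z$ on $[0,m-1]$ with mean value zero, such that $\omega(f_Z(j)-f_Z(0))\approx-b_j(Z)$ and
\[
v(\pi,\boldsymbol j)=v^0+\sum_{Z\in\pi}f_Z(j_Z)\quad\text{for all $\pi$ and $\boldsymbol j$.}
\]
\item[{\bf A2.}] Let $\mathcal I(Z)$ be the set of all $I\in\mathcal I$ for which the $I$-coordinate of $f_Z$ is not constant. For every partition $\pi$, the following hold.
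\begin{enumerate}
\item[(i)] Each $I$ lies in $\mathcal I(Z)$ for at most two $Z\in\pi$, and for at most one if $p>2$.
\item[(ii)] Each $i\in J$ lies in at most $m^2$ members of $\bigcup_{Z\in\pi}\mathcal I(Z)$.
\item[(iii)] Only $O(t)$ blocks $Z\in\pi$ have $f_Z\ne0$.
\end{enumerate}
\item[{\bf A3.}] There are at most $2^{O(t)}$ distinct functions $f_Z$, and every member of $\mathcal V_0$ has the form $v(\pi,\boldsymbol0)$.
\end{enumerate}

\noindent{\it Proof of\/ {\bf A1}.}
If a single $j_Z$ is changed from $0$ to $j$, then $v(\pi,\boldsymbol j)$ changes by a vector $v$ with $\omega(v)\approx-b_j(Z)$. By \eqref{unique}, $v$ depends only on $Z$ and $j$. This defines $f_Z(j)-f_Z(0)$, and hence $f_Z$. We obtain the required formula with a vector $v^0(\pi)$ in place of $v^0$.

The vector $mf_Z(0)$ has integer entries of size $O_t(1)$. Summing over $j$ and using \eqref{mean}, we get
\[
\omega(mf_Z(0))\approx\sum_jb_j(Z)\approx-mw(Z)\approx m\,u(Z,0).
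\]
If $\pi$ and $\pi'$ differ in $O_t(1)$ blocks, then \eqref{unique} applies to $m(v^0(\pi)-v^0(\pi'))$ and shows that $v^0(\pi)=v^0(\pi')$. Any two partitions $\pi$ and $\pi'$ are connected by such changes. Indeed, given $Z'\in\pi'\setminus\pi$, we can replace the blocks of $\pi$ which meet $Z'$ by $Z'$ and at most $t^4$ further blocks. This increases the number of blocks shared with $\pi'$.

\smallskip\noindent{\it Proof of\/ {\bf A2}.}
A sum of $n$ sets of rational numbers, each with at least two elements, has at least $n+1$ elements. If $n=2$ and the sum has three elements, then it is an arithmetical progression. Since $v(\pi,\boldsymbol j)_I\in\{-1,0,p-1\}$, this proves (i).

Choose $\boldsymbol j$ uniformly at random. By (i), each coordinate $I\in\bigcup_{Z\in\pi}\mathcal I(Z)$ is nonzero with probability at least $m^{-2}$. For every $\boldsymbol j$, exactly one $I$ containing $i$ has a nonzero coordinate. This proves (ii).

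By (i) and (ii), at most $2m^2t$ blocks of $\pi$ have $\mathcal I(Z)\ne\emptyset$. The coordinate $v_*$ takes $O(t)$ values and so depends on $O(t)$ blocks. This proves (iii).

\smallskip\noindent{\it Proof of\/ {\bf A3}.}
Call an element of $\langle E\rangle$ {\it small} if it has $O_t(1)$ nonzero coordinates with respect to $E$. Suppose that $f_Z=0$, so that $b_j(Z)\approx0$ for all $j$. Let $q'\,\|\,m$ and $y\in[1,q'-1]$. Taking $j\equiv y\pmod{q'}$ and $j\equiv0\pmod{m/q'}$, we see that the number of $e\in E_{q'}$ with $x_e(Z)<y/q'$ is $O_t(1)$ or $d+O_t(1)$. So $x_e(Z)$ takes one value on all but $O_t(1)$ elements of $E_{q'}$. Therefore $\sigma(Z)-j\sigma(Y)$ is small for some $j$.

Choose a maximal family of disjoint blocks $Z$ with $f_Z\ne0$, each consisting of $N$ terms in one coset. Call their terms {\it exceptional}. If a coset has at most $N$ other terms, call these exceptional as well. By {\bf A2}(iii), there are $O(t)$ exceptional terms.

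Let $z$ and $z'$ be distinct non-exceptional terms in one coset. Adding the same $N-1$ non-exceptional terms of this coset to each of them gives two blocks with vanishing functions. Hence $z-z'-j\sigma(Y)$ is small for some $j\in[0,m-1]$. Thus the non-exceptional terms fall into at most $mD$ {\it types}, such that two terms of one type have a small difference.

Suppose that blocks $Z$ and $Z'$ contain the same exceptional terms and equally many terms of each type. Then $b_j(Z)-b_j(Z')=O_t(1)$ for all $j$, and so $f_Z=f_{Z'}$. There are therefore at most $2^{O(t)}(t^2+1)^{mD}=2^{O(t)}$ functions.

For the second statement, consider factorizations of sequences $BR$, where $R$ is a product of some number $n$ of atoms $e^{\ord(e)}$ with $e\in E$. If such a factorization has length $\ell$, then $\ell-n\in\mathsf L(B)+d\Z$ by \eqref{stable}. Given $v\in\mathcal V_0$, start with $n=0$ and a factorization whose length has vector $v$.

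Suppose that an atom $V$ of the current factorization contains more than $t^2$ terms of $B$. Then it contains a block $Z$ of $N$ terms of one type, and $\sigma(Z)$ is small because $NG=\{0\}$. Let $R'$ be the product of the $O_t(1)$ atoms $e^{\ord(e)}$ with $x_e(Z)\ne0$, and write $VR'=W(Z)V'$. As $Z^{-1}V$ is zero-sum free, any factorization of $V'$ has at most $|R'|$ atoms. Replace $V$ by factorizations of $W(Z)$ and $V'$. This changes $\ell-n$ by $O_t(1)$, and so its vector is still $v$. The number of terms of $B$ lying in atoms with more than $t^2$ such terms has decreased.

After finitely many replacements, the factorization consists of atoms $W(Z)$, where $Z$ runs through a partition $\pi$, and of $n-\sum_Zw(Z)$ atoms $e^{\ord(e)}$. Then $\ell-n=\sum_{Z\in\pi}u(Z,0)$, and so $v=v(\pi,\boldsymbol0)$.

\medskip\noindent
{\bf Step 3.} We match all but $O(1)$ indices $i\in J$ with terms of $B$.

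For $i\in J$, put $\tau_i(v)=\sum_{I\ni i}v_I$. We say that a block $Z$ {\it owns} $i$ if $\tau_i\circ f_Z$ is not constant. Put $\chi_i(Z)=1$ in this case, and $\chi_i(Z)=0$ otherwise.

\begin{enumerate}
\item[{\bf A4.}] In every partition $\pi$, exactly one block $Z$ owns $i$. If $i\in I$ and $v(\pi,\boldsymbol j)_I\ne0$ for some $\boldsymbol j$, then $I\in\mathcal I(Z)$.
\item[{\bf A5.}] There are only $O(1)$ indices $i$ such that $\chi_i=\chi_{i'}$ for some $i'\ne i$.
\item[{\bf A6.}] Call a coset {\it large} if it contains at least $(c+2)N+2D$ terms of $B$. There are a set $J^*\subset J$ with $|J\setminus J^*|=O(1)$ and distinct terms $z_i$, for $i\in J^*$, lying in large cosets, such that a block owns $i$ if and only if it contains $z_i$.
\end{enumerate}

\noindent{\it Proof of\/ {\bf A4}.}
On $\mathcal V$, the form $\tau_i$ takes only the values $-1$ and $p-1$. By {\bf A3}, each of these values occurs for some partition. By {\bf A1}, the mean of $\tau_i(v(\pi,\boldsymbol j))$ over $\boldsymbol j$ equals $\tau_i(v^0)$ for every $\pi$. Hence $-1<\tau_i(v^0)<p-1$, and both values occur for every $\pi$. A sum of functions of separate variables which takes exactly two values has exactly one non-constant summand. This gives $Z$.

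If $i\in I$ and $v(\pi,\boldsymbol j)_I\ne0$, then this coordinate equals $\tau_i(v(\pi,\boldsymbol j))$. A change of $j_Z$ which alters $\tau_i$ must therefore alter the $I$-coordinate.

\smallskip\noindent{\it Proof of\/ {\bf A5}.}
By {\bf A3}, there is an integer $C=O(1)$ such that there are at most $2^{Ct}$ sets $\mathcal I(Z)$. Put $n=2^{8C+4}$. Assume that there are $n-1$ disjoint pairs $\{i_\nu,i_\nu'\}\subset J$ with $\chi_{i_\nu}=\chi_{i_\nu'}$. We count the ordered decompositions of $J$ into disjoint sets $I_1,\ldots,I_n\in\mathcal I$ with
\[
i_\nu\in I_\nu\quad\text{and}\quad i_\nu'\in I_n\qquad\text{for all $\nu\in[1,n-1]$.}
\]
As $t$ is large, we can split $J$ into cells so that these $2n-2$ indices lie in distinct cells. The other cells may be distributed arbitrarily. This gives at least $n^{t/4-2n}$ decompositions.

On the other hand, {\bf A3} provides for each decomposition a partition $\pi$ with $v(\pi,\boldsymbol0)_{I_\nu}\ne0$ for all $\nu\in[1,n]$. By {\bf A4} and {\bf A2}(i), there are blocks $Z,Z'\in\pi$, possibly equal, which together own all of $I_n$. They also own all $i_\nu$. By {\bf A4}, the sets $I_1,\ldots,I_n$ lie in $\mathcal I(Z)\cup\mathcal I(Z')$, and this union has at most $m^2t$ members by {\bf A2}(ii). Therefore
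\[
2^{(2C+1)t}\,n^{-2n}=n^{t/4-2n}\le2^{2Ct}(m^2t)^n ,
\]
which is false for large $t$. So there are no such $n-1$ pairs, and the assertion follows.

\smallskip\noindent{\it Proof of\/ {\bf A6}.}
Two families of disjoint blocks with the same union can be extended to partitions by the same blocks. By {\bf A4}, $\chi_i$ has the same sum over both families. In particular, $\chi_i$ is determined by its values on blocks of size at most $D$.

For a block $Z$ and terms $z\in Z$ and $z'\notin Z$ in one coset, let $Z_{z\to z'}$ be the block obtained by replacing $z$ by $z'$. We distinguish two cases.

\smallskip\noindent
CASE 1: $\chi_i(Z)=1$ and $\chi_i(Z_{z\to z'})=0$ for some $Z$ with $|Z|\le D$ and some $z,z'$ in a large coset.

Let $Z_0$ be any block with $|Z_0|\le D$ and $z\notin Z_0$. Let $Z'$ consist of $z$ and of $N-1$ terms of its coset outside $Z\cup Z_0\cup\{z'\}$. Then
\[
\chi_i(Z)+\chi_i(Z'_{z\to z'})=\chi_i(Z_{z\to z'})+\chi_i(Z').
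\]
Hence $Z'$ owns $i$, and the disjoint block $Z_0$ does not. It follows that no block avoiding $z$ owns $i$. By {\bf A4}, every block containing $z$ owns $i$. We put $z_i=z$.

\smallskip\noindent
CASE 2: There are no such $Z,z,z'$.

For $|Z|\le D$, the value $\chi_i(Z)$ then depends only on the terms of $Z$ outside the large cosets and on the number of its terms in each large coset. Only $O(1)$ terms of $B$ lie outside the large cosets. So there are $O(1)$ possibilities for the function $\chi_i$.

\smallskip
By {\bf A5}, only $O(1)$ indices fall under CASE 2. After omitting $O(1)$ further indices, the terms $z_i$ are distinct.

\medskip\noindent
{\bf Step 4.} We construct the embedding.

We first prove the following assertion.

\begin{enumerate}
\item[{\bf A7.}] Let $Z$ be a block with $|Z|\le cN$, and let $I\in\mathcal I(Z)$ with $I\subset J^*$. Then $z_i\in Z$ for all $i\in I$.
\end{enumerate}

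\noindent{\it Proof of\/ {\bf A7}.}
Suppose that $z_i,z_{i'}\notin Z$ for two distinct $i,i'\in I$. As their cosets are large, there is a partition containing $Z$ in which $z_i$ and $z_{i'}$ lie in two different blocks of size $N$. The $I$-coordinate is not constant for this partition, and so it is nonzero for some $\boldsymbol j$. By {\bf A4}, it depends on all three blocks, contrary to {\bf A2}(i).

Suppose that $z_i\notin Z$ for exactly one $i\in I$. Choose a block $Z'$ of size $N$ which contains $z_i$ and is disjoint from $Z$. As before, $I\in\mathcal I(Z')$. So $p=2$ by {\bf A2}(i), and $|I|\ge3$ by \eqref{three}. At least two indices $i'\in I$ have $z_{i'}\notin Z'$. This contradicts the previous paragraph, applied to $Z'$, and proves {\bf A7}.

\smallskip
For each $\mu\in[1,k]$, choose $\eta_\mu\in G/\langle E\rangle$ and a set $J_\mu\subset J^*$ with $|J_\mu|\ge t/(2cD)$, such that $\gamma_i=g_\mu$ and $z_i\in\eta_\mu$ for all $i\in J_\mu$. Let $n_1,\ldots,n_k\in[0,N]$, not all zero, satisfy $\sum n_\mu\eta_\mu=0$. We claim that $\sum n_\mu g_\mu=0$.

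If $J_0$ consists of $n_\mu$ indices from each $J_\mu$, then $\{z_i\mid i\in J_0\}$ is a block of size at most $cN$. Take a partition $\pi$ containing $\lfloor t/(2cDN)\rfloor$ blocks of this form. By {\bf A2}, there are at most $2m^2|J\setminus J^*|=O(1)$ blocks $Z\in\pi$ for which some member of $\mathcal I(Z)$ is not contained in $J^*$. As $t$ is large, one of our blocks, say $Z=\{z_i\mid i\in J_0\}$, is not among them.

Let $\mathcal P\subset\mathcal I$ be the partition of $J$ underlying the vector $v(\pi,\boldsymbol0)$. If $I\in\mathcal P$ meets $J_0$, then $I\in\mathcal I(Z)$ by {\bf A4}, and hence $I\subset J_0$ by {\bf A7}. Thus $J_0$ is a disjoint union of members of $\mathcal I$. This gives $\sum n_\mu g_\mu=\sum_{i\in J_0}\gamma_i=0$, as claimed.

Since $N\eta_\mu=0$, the relations with coefficients in $[0,N]$ generate all relations among $\eta_1,\ldots,\eta_k$. So $\eta_\mu\mapsto g_\mu$ defines an epimorphism from a subgroup of $G/\langle E\rangle$ onto $C_q^k$. Hence $C_q^k$ embeds in $G$.
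\end{proof}

\section{Proofs of the main results} \label{6}

We keep the conventions of Section \ref{4}. In both theorems, $G'$ is finite by Proposition \ref{2.1}.1.

\begin{proof}[Proof of Theorem \ref{3.3}]
1. Let $q\nmid m$, and put $k=\mathsf r_q(G)+1$. Then $k\le c$ by \eqref{basic}, and Proposition \ref{5.1} shows that $C_q^k$ does not embed in $G'$.

\smallskip
2. Let $m$ be a prime power. By 1., it suffices to consider $q\mid m$. Put $d=\mathsf r_q(G)\in[s,s+c]$, and assume that $\mathsf r_q(G')>d$. Then $\mathsf n(G,d)$ is a proper divisor of $q$. Proposition \ref{4.1}.1 and Lemma \ref{3.7} give
\[
\rho(G,d)<1+d\kappa(q)\le\rho(G',d),
\]
contrary to Lemma \ref{3.5}.2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{3.2}]
Suppose that $\mathcal L(G')=\mathcal L(G)$. Then $\mathsf D(G')=\mathsf D(G)$, and $\rho(G',d)=\rho(G,d)$ for all $d$. We proceed in two steps.

\smallskip\noindent
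{\bf Step 1.} We show that $\mathsf r_q(G')\le\mathsf r_q(G)$ for $q\nmid m$.

Let $g\in G'$ have order $n=\exp(G')$. If $n\ge3$, then $\{g,-g\}$ is an $(n-2)$-set with elasticity $n/2$. Proposition \ref{2.1}.3 and \eqref{basic} thus give $n\le s+c+1$. By Proposition \ref{2.1}.2, there is a positive integer $C=O(1)$ with $\mathsf D(G')\le Cs/2$.

Choose $d\in[s-C-1,s-1]$ such that $n-d-1\notin[0,C-1]$. Since $s$ is large, $2d\ge\max\{n,s\}$. By Lemma \ref{3.6}.1, all $d$-sets in $G'$ are LCN-sets. Proposition \ref{4.1}.1, with $c+C+1$ in place of $c$, gives
\[
\rho(G',d)=\rho(G,d)=1+d\kappa(m).
\]
The denominator of $\kappa(m)$ is $m$, and so $C_m^{d+1}$ embeds in $G'$ by Lemma \ref{3.6}.2. The group $G$ has a subgroup $C_m^{d+1}$ of index at most $cm^C$. Now apply Theorem \ref{3.3}.1 with $d+1$ and $cm^C$ in place of $s$ and $c$.

\smallskip\noindent
{\bf Step 2.} We show that $\mathsf r_q(G')\le\mathsf r_q(G)$ for $q\mid m$.

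Put $d=\mathsf r_q(G)\in[s,s+c]$. By Step 1, $\exp(G')$ divides $N$. So all $d$-sets in $G'$ are LCN-sets. By Lemma \ref{3.7} and Proposition \ref{4.1}.1,
\[
1+d\kappa(\mathsf n(G',d))\le\rho(G',d)=1+d\kappa(\mathsf n(G,d)).
\]
The equality and Lemma \ref{3.6}.2 show that $\mathsf n(G,d)$ divides $\mathsf n(G',d)$. The inequality then forces $\mathsf n(G',d)=\mathsf n(G,d)$. This number is not divisible by $q$, whence $\mathsf r_q(G')\le d$.

\smallskip
By the two steps, $G'$ embeds in $G$. Since the Davenport constants agree, Proposition \ref{2.1}.1 yields $G'\cong G$.
\end{proof}

The proof of Proposition \ref{5.1} relies on one large difference $d$ for which the extremal $d$-sets generate subgroups of bounded index. We do not know how to replace this when several invariant factors have large and unrelated multiplicities. This leads to the following case of Conjecture \ref{3.1}.

\begin{problem} \label{6.1}
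Let $n\ge2$. Is every abelian group of exponent $n$ and of sufficiently large finite rank determined by its system of sets of lengths?
\end{problem}

\end{document}
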